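\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{que}[prop]{Question}
\newtheorem{defn}[prop]{Definition}
\numberwithin{equation}{section}

\newcommand{\bP}{\mathbb{P}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\tD}{\widetilde{D}}
\newcommand{\tV}{\widetilde{V}}
\newcommand{\mult}{\mathrm{mult}}
\newcommand{\Sing}{\mathrm{Sing}}
\newcommand{\Cl}{\mathrm{Cl}}

\begin{document}

\title{Birational superrigidity loci are arbitrary constructible sets}
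\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that birational superrigidity fails to be a locally closed property in every dimension $n\ge 3$, already among hypersurfaces of degree $n+1$ in $\mathbb{P}^{n+1}$. We also prove that every constructible subset of a quasi-projective variety is the locus of birationally superrigid fibers in a family of such hypersurfaces, in every dimension above an explicit bound.
\end{abstract}

\maketitle

\section{Introduction}

A $\bQ$-factorial terminal Fano variety of Picard number one is birationally superrigid when its only birational maps to total spaces of Mori fiber spaces are isomorphisms (see \cite{Che05} for a survey). Given a family $\cX\to T$ of Fano varieties, we call the set of $t\in T$ for which $\cX_t$ has this property the \emph{superrigid locus}. The shape of this locus matters for any attempt to construct moduli of birationally superrigid varieties. It is constructible by a result of Shokurov and Choi \cite[Corollary 7.8]{SC}. It need not be open \cite{CP}, and birational rigidity is not open either \cite{CG}. Zhuang \cite[Theorem 1.1]{Zhu} proved that it need not be locally closed: by degenerating hypersurfaces to double covers, he realized the set $(s\neq 0)\cup\{(0,0)\}\subseteq\bA^2_{s,t}$ in all sufficiently large odd dimensions.

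This leaves two questions. In which dimensions does local closedness fail? And is the superrigid locus subject to any restriction besides constructibility? We answer both, using only hypersurfaces of index one in ordinary projective space.

For the first question, let $x,z_0,\cdots,z_n$ be coordinates on $\bP^{n+1}$, let $p=[1:0:\cdots:0]$, and let $f,g,h$ be forms in $z_0,\cdots,z_n$ of degree $n-1$, $n$ and $n+1$. Consider the family
\[\cX=(sx^{n+1}+x^2f+txg+h=0)\subseteq \bP^{n+1}\times\bA^2_{s,t}.\]

\begin{thm}\label{thm:every dimension}
Let $n\ge 3$. Assume the following conditions, which hold for general $f,g,h$:
\begin{enumerate}
\item $(f=0)\subseteq\bP^n$ is smooth and $\cX_{0,0}$ is smooth away from $p$,
\item every point of $\cX_{0,0}$ other than $p$ lies on only finitely many lines of $\cX_{0,0}$,
\item $f$ does not divide $g$.
\end{enumerate}
Then for all $(s,t)$ in a Zariski neighbourhood of the origin, $\cX_{s,t}$ is a factorial terminal Fano variety of Picard number one, it is smooth when $s\neq0$, and it is birationally superrigid exactly when $s\neq 0$ or $t=0$. In particular, birational superrigidity is not locally closed in any dimension $n\ge 3$.
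\end{thm}

The range of $n$ is optimal, since no del Pezzo surface over $\bC$ is birationally superrigid and the only Fano curve is $\bP^1$. The main point is the superrigidity of $\cX_{0,0}$. A point of multiplicity $n-1$ gives rise to a birational involution (cf.\ \cite{Puk02b}), and on $\cX_{0,0}$ this involution is biregular. For $n=3$ the superrigidity of this fiber was observed by Shramov \cite[\S 7]{Shr}, building on \cite{Mel}, and we quote his result. For $n\ge 250$ it can be deduced from \cite[Theorem 1.3]{Zhu}. We give a uniform proof for all $n\ge 4$.

Our main result answers the second question: there is no further restriction.

\begin{thm}\label{thm:constructible}
Let $T$ be a quasi-projective variety and let $S\subseteq T$ be any constructible subset. Write $T\setminus S$ as a union of $k$ locally closed subsets. Then for every
\[n\ge \max\{8k+20,\ 3\dim T\}\]
there is a flat family $\cX\subseteq\bP^{n+1}\times T$ of hypersurfaces of degree $n+1$ such that
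\begin{enumerate}
\item every fiber is a factorial terminal Fano variety of Picard number one;
\item $\cX_t$ is birationally superrigid if and only if $t\in S$.
\end{enumerate}
\end{thm}

The family is defined over all of $T$, which may be projective. One consequence is that the failure of local closedness grows at least linearly with the dimension.

\begin{cor}\label{cor:pieces}
If $n\ge 8k+20$, then the set of birationally superrigid members of $|\cO_{\bP^{n+1}}(n+1)|$ is not a union of $k$ locally closed subsets.
\end{cor}

For fixed $n$ finitely many locally closed subsets do suffice, by constructibility. Hence the dimension in Theorem \ref{thm:constructible} has to depend on $S$.

To prove Theorem \ref{thm:constructible} we assign a point $p_i\in\bP^{n+1}$ to each locally closed piece $Z_i\setminus Z_i'$ of $T\setminus S$. We arrange that $\cX_t$ has multiplicity $n-1$ at $p_i$ for $t\in Z_i$, and that the resulting involution is biregular for $t\in Z'_i$. Several of these points may be present at once, and then the singularities are no longer isolated: the hypersurface has multiplicity close to $n$ along their whole linear span. Most of our work goes into the following statement about such hypersurfaces.

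\begin{thm}\label{thm:even}
Let $k\ge 0$, $n\ge 8k+20$ and $m=n+1-k$. In the vector space of all forms of degree $n+1$ of the shape
\[F=\sum_{J\subseteq\{1,\cdots,k\}} f_J(z_0,\cdots,z_m)\prod_{j\in J}x_j^2,\]
there is a closed subset of codimension greater than $\frac n3$ outside of which the hypersurface $(F=0)\subseteq\bP^{n+1}$ is birationally superrigid.
\end{thm}

Away from the linear space $(z_0=\cdots=z_m=0)$ we exclude maximal singularities with Pukhlikov's hypertangent divisors \cite{Puk98,Puk05}. Along this linear space we pass to a birational model inside a $(\bP^1)^k$-bundle over $\bP^m$ and argue by induction over its boundary strata. The evenness of $F$ provides a ruled divisor in each stratum, which controls the degrees from one step to the next.

In \S\ref{sec:tools} we collect the tools that we need. Theorem \ref{thm:every dimension} is proved in \S\ref{sec:every dimension} and Theorem \ref{thm:even} in \S\ref{sec:even}. In \S\ref{sec:constructible} we deduce Theorem \ref{thm:constructible} and Corollary \ref{cor:pieces} and state two questions.

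\subsection*{Notation and conventions}

The ground field is $\bC$, divisors have rational coefficients, and $H$ denotes the hyperplane class. For singularities of pairs we follow \cite{Kol}. A \emph{movable boundary} is an expression $M=\frac1\ell\cM$ where $\cM$ is a linear system without fixed components. When we restrict $M$ to a subvariety, we first replace $\cM$ by a general member. We write $M^2$ for $\ell^{-2}$ times the intersection cycle of two general members. A prime divisor over $X$ is identified with its valuation $v$, and $a(v;X,M)$ is its discrepancy. A \emph{non-canonical center} of $(X,M)$ is the center of an exceptional $v$ with $a(v;X,M)<0$.

By \emph{inversion of adjunction} we mean the following case of \cite{Kaw}: if $E\subseteq X$ is a normal Cartier divisor, $D\ge0$ does not contain $E$, and $(E,D|_E)$ is log canonical (lc) at $y$, then $(X,E+D)$ is lc at $y$. We also use the theorems of Grothendieck \cite[Exp.\ XI, XII]{SGA}, by which a projective hypersurface of dimension at least $3$ that is smooth in codimension $3$ is factorial with class group $\bZ H$.

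\section{Singularities of pairs on hypersurfaces}\label{sec:tools}

In this section we recall the method of maximal singularities and prove a few lemmas in the form in which we use them. We start with the results that we quote.

\begin{thm}\label{thm:known}
Let $X$ be a $\bQ$-factorial terminal Fano variety of Picard number one.
\begin{enumerate}
\item \cite[Theorem 1.4.1]{Che05} If $(X,M)$ is canonical for every movable boundary $M\sim_\bQ-K_X$, then $X$ is birationally superrigid.
\item \cite[Chapter 2]{Puk13} Let $M$ be a movable boundary and $W\not\subseteq\Sing(X)$ a non-canonical center of $(X,M)$. Then $\mult_WM>1$. If $W$ has codimension at least $3$, then $\mult_WM^2>4$.
\item \cite{Puk17} Let $y\in X$ be an isolated hypersurface double point whose quadratic part has rank at least $7$, and let $M$ be a movable boundary. If $(X,M)$ is canonical in a punctured neighbourhood of $y$ but not at $y$, then $\mult_yM^2>8$.
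\end{enumerate}
\end{thm}

\begin{lem}[{\cite[Proposition 5]{Puk02a}, see also \cite[\S 2.1]{dF22}}]\label{lem:curve}
Let $V$ be a normal projective hypersurface of dimension at least $3$ and let $D\sim_\bQ cH$ be an effective divisor on $V$. Then $\mult_CD\le c$ for every complete curve $C\subseteq V$ disjoint from $\Sing(V)$.
\end{lem}

The next lemma is a version of the hypertangent divisor estimate of \cite{Puk98}.

\begin{lem}\label{lem:hypertangent}
Let $V\subseteq\bP^r$ be a hypersurface of degree $d$, with equation $q_1+\cdots+q_d=0$ in affine coordinates centered at $y\in V$, where $q_i$ is a form of degree $i$. Let $\delta\ge0$ and $1\le e\le d$ be integers with $e-\delta<r$, and assume that $(q_1=\cdots=q_e=0)$ has codimension at least $e-\delta$ in $\bA^r$. Then every effective cycle $Z$ on $V$ of pure codimension $c$ in $\bP^r$ satisfies
\[\mult_yZ\le\frac{c+\delta}{e}\deg Z.\]
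\end{lem}

\begin{proof}
Put $a=c+\delta$. The statement is clear if $a\ge e$, and we use descending induction on $c$. So let $a<e$, and let $Z$ be a subvariety through $y$. Note that $\dim Z\ge2$.

Set $g_j=q_1+\cdots+q_j$. If $g_1,\cdots,g_a$ all vanish on $Z$, then so do $q_1,\cdots,q_a$ and $q_{a+1}+\cdots+q_d$. The tangent cone of $Z$ at $y$ then lies in $(q_1=\cdots=q_{a+1}=0)$. This is impossible, as that set has codimension at least $a+1-\delta=c+1$. Hence some $g_j$ with $j\le a$ does not vanish on $Z$, and it cuts out a cycle $Z'$ of degree $j\deg Z$. On $V$ we have $g_j=-(q_{j+1}+\cdots+q_d)\in\fm_y^{j+1}$, so $\mult_yZ'\ge(j+1)\mult_yZ$. The induction hypothesis for $Z'$ gives
\[\mult_yZ\le\frac{j}{j+1}\cdot\frac{a+1}{e}\deg Z\le\frac ae\deg Z.\qedhere\]
\end{proof}

To verify the hypothesis of this lemma we count parameters using the following fact.
\begin{equation}\label{eq:conditions}
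\parbox{0.85\textwidth}{Vanishing on a given projective variety of dimension $\rho$ imposes at least $\binom{\rho+i}{i}$ independent conditions on forms of degree $i$.}
\end{equation}
Indeed, no nonzero form pulled back by a finite linear projection onto $\bP^\rho$ vanishes on the variety.

Isolated non-lc points are ruled out by connectedness, an idea used in \cite{Che01}.

\begin{lem}\label{lem:connected}
Let $V$ be a normal projective hypersurface with $-K_V\sim\iota H$ and $\iota\ge2$. Let $D\sim_\bQ cH$ be an effective divisor with $c\le\iota-1$. If $V$ is smooth and $(V,D)$ is lc in a punctured neighbourhood of $y$, then $(V,D)$ is lc at $y$.
\end{lem}

\begin{proof}
Otherwise $y$ is an isolated point of the non-klt locus of $(V,(1-\epsilon)D)$ for $0<\epsilon\ll1$. Let $H'$ be a hyperplane section missing $y$. Then the non-klt locus of $(V,(1-\epsilon)D+H')$ is disconnected, although $-(K_V+(1-\epsilon)D+H')$ is ample. This contradicts the connectedness theorem of Koll\'ar and Shokurov \cite[Theorem 7.4]{Kol}.
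\end{proof}

All our non-superrigid fibers come from the following observation.

\begin{lem}\label{lem:involution}
Let $X=(x^2A+xB+C=0)\subseteq\bP^{n+1}$ be a normal hypersurface of degree $n+1\ge4$, where $A,B,C$ do not involve the coordinate $x$. If $A\neq0$ and $A$ does not divide $B$, then $X$ is not birationally superrigid.
\end{lem}

\begin{proof}
The substitution $x\mapsto-x-B/A$ defines a birational involution $\tau$ of $X$. Suppose that it is biregular. Then it is linear, because $-K_X\sim H$. Since $\tau$ fixes the ratios of the other coordinates and $X$ lies on no quadric, we may normalize the linear map so that it fixes these coordinates. It sends $x$ to a linear form $l$, and then $(l+x)A+B$ vanishes on $X$. This form has degree $n<\deg X$, so it is zero and $A$ divides $B$, a contradiction.
\end{proof}

\section{Counterexample in every dimension}\label{sec:every dimension}

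In this section we prove Theorem \ref{thm:every dimension}. We write $X=\cX_{0,0}=(x^2f+h=0)$.

\begin{lem}\label{lem:general}
For $n\ge3$, general forms $f,g,h$ satisfy the conditions of Theorem \ref{thm:every dimension}.
\end{lem}

\begin{proof}
Condition (3) is clear. Condition (1) follows from Bertini's theorem, as $p$ is the only base point of the hypersurfaces $(x^2f+h=0)$. We also note that $(f=h=0)\subseteq\bP^n$ contains no line, since a line imposes $2n+2$ conditions on $(f,h)$ and lines depend on $2n-2$ parameters. Thus $X$ contains no plane through $p$.

For (2) we fix $f$ and vary $h$. Let $y\in\bP^{n+1}$ lie in a chart $z_a=1$, and let $q_0+\cdots+q_{n+1}$ be the Taylor expansion of $x^2f+h$ at $y$. Varying $h$ adds to the $q_i$ arbitrary and independent forms in the $z$-coordinates. In the space $\bP^n$ of directions at $y$, let $o$ be the direction towards $p$. Then $q_2(o)=0$ if and only if $f(y)=0$.

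Let $2\le i\le n$. Suppose that $q_1,\cdots,q_{i-1}$ is a regular sequence, and that $q_i$ vanishes on a component $W\subseteq\bP^n$ of its zero locus, so that $\dim W=n+1-i$. We apply \eqref{eq:conditions} to the projection of $W$ from $o$. If $W$ is not a cone with vertex $o$, we get at least $\binom{n+1}{i}\ge n+1$ conditions on $h$, while $y$ depends on $n+1$ parameters. If $W$ is such a cone and $i<n$, we get at least $\binom ni\ge n$ conditions; in this case $q_2(o)=0$, so $y$ depends on only $n$ parameters. In both cases $q_0=0$ is one more condition, so neither case occurs at a point of $X$ when $h$ is general.

At every $y\in X\setminus\{p\}$ we have $q_1\ne0$. It follows that $(q_1=\cdots=q_{n-1}=0)\subseteq\bP^n$ is a curve, and that each of its components on which $q_n$ vanishes is a line through $o$. If infinitely many lines of $X$ pass through $y$, then all the $q_i$ vanish on one such component. Then $X$ contains a plane through $p$, which we have excluded.
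\end{proof}

The next proof bounds the order of a movable boundary at $p$ by means of a cone in $X$. Cones are used in a similar way in \cite[\S\S 4--5]{Zhu} and \cite[\S 2]{CSZ}.

\begin{prop}\label{prop:central}
If $n\ge4$ and conditions $(1)$ and $(2)$ of Theorem \ref{thm:every dimension} hold, then $X$ is birationally superrigid.
\end{prop}

\begin{proof}
Let $\pi:Y\to X$ be the blowup of $p$. Then $Y$ is smooth, the exceptional divisor $E$ is the smooth hypersurface $(f=0)\subseteq\bP^n$ of index $2$, and $K_Y=\pi^*K_X+E$. So $X$ is terminal, and it is factorial with class group $\bZ H$. Let $M\sim_\bQ H$ be a movable boundary. By Theorem \ref{thm:known}(1) we must show that $(X,M)$ has no non-canonical center.

We first exclude $p$. Let $M_Y\sim_\bQ\pi^*H-cE$ be the strict transform of $M$. The lines through $p$ sweep out the divisor $(f=h=0)\subseteq X$. The strict transform of a general such line is not in the base locus of $M_Y$, and intersecting with it gives $c\le1$. By Lemma \ref{lem:curve}, the divisor $M_Y|_E$ has multiplicity at most $1$ outside a finite set, so $(E,M_Y|_E)$ is lc outside that set. It is then lc everywhere by Lemma \ref{lem:connected}, and $(Y,E+M_Y)$ is lc along $E$ by inversion of adjunction. Hence every $v$ with center $p$ satisfies
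\[a(v;X,M)=a(v;Y,E+M_Y)+(2-c)\,v(E)\ge-1+1=0.\]

Now let $W\neq\{p\}$ be a non-canonical center. If $W$ has codimension $2$, then it contains a complete curve missing $p$, so Lemma \ref{lem:curve} contradicts Theorem \ref{thm:known}(2). Otherwise $\mult_yM^2>4$ at a general point $y\in W$. By condition (2), the hypothesis of Lemma \ref{lem:hypertangent} holds at $y$ with $r=d=e=n+1$ and $\delta=1$. The cycle $M^2$ has degree $n+1$ and codimension $3$ in $\bP^{n+1}$, so the lemma gives $\mult_yM^2\le4$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:every dimension}]
In the chart $x=1$ the equation of $\cX$ is $s+f+tg+h=0$. Near $z=0$ the gradient of $f$ has norm at least a positive constant times $|z|^{n-2}$, while that of $tg+h$ is $O(|z|^{n-1})$. So near the point $p\in\cX_{0,0}$, the singular points of the fibers form exactly the set $\{p\}\times(s=0)$. By condition (1), every other component of the relative singular locus misses $\cX_{0,0}$. We remove the images of these components from $\bA^2$.

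Over the remaining open set, $\cX_{s,t}$ is smooth for $s\ne0$, and $\cX_{0,t}$ has a single singular point, which is ordinary of multiplicity $n-1$ and hence terminal. All these fibers are factorial of Picard number one; for quartic threefolds with one node see \cite{Che06}.

The smooth fibers are birationally superrigid by \cite{dF13}. The fibers $\cX_{0,t}$ with $t\neq0$ are not, by condition (3) and Lemma \ref{lem:involution}. For $n\ge4$ the fiber $\cX_{0,0}$ is birationally superrigid by Proposition \ref{prop:central}. For $n=3$ it is shown in \cite[Theorem 1.2 and \S 7]{Shr} that a quartic $(x^2f+h=0)$ whose only singularity is a node at $p$ is birationally superrigid. Together with Lemma \ref{lem:general}, this proves the theorem.
\end{proof}

\section{Hypersurfaces with several involutions}\label{sec:even}

In this section we prove Theorem \ref{thm:even}, together with some facts about the other fibers that appear in Theorem \ref{thm:constructible}. Fix $k\ge0$ and $n\ge8k+20$, and put
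\[N=n+1,\qquad m=N-k,\qquad e=\lceil 3N/4\rceil,\qquad [k]=\{1,\cdots,k\}.\]
Then $e\le N-2k$ and $e\le m-4$. Let $x_1,\cdots,x_k,z_0,\cdots,z_m$ be coordinates on $\bP^N$. For $\Sigma\subseteq[k]$, let $\cF_{k,\Sigma}$ be the vector space of forms of degree $N$ that have degree at most $2$ in every $x_i$ and are even in $x_i$ for $i\in\Sigma$. Theorem \ref{thm:even} is about $\cF_{k,[k]}$.

For $F\in\cF_{k,\Sigma}$ and $I\subseteq[k]$, let $F_I$ be the coefficient of $\prod_{i\in I}x_i^2$ in $F$. It is a form of degree $d_I=N-2|I|$ in the remaining variables. We set
\[X_I=(F_I=0)\subseteq\bP^{N-|I|},\qquad X_I^\circ=X_I\setminus(z_0=\cdots=z_m=0),\]
and we write $X=X_\emptyset$ and $X^\circ=X_\emptyset^\circ$.

\begin{defn}\label{defn:regular}
A form $F\in\cF_{k,\Sigma}$ is \emph{regular} if the following conditions hold.
\begin{enumerate}
\item[(R1)] Each scheme $X_I^\circ$ has only finitely many singular points.
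\item[(R2)] Let $y\in X_I^\circ$ and let $q_1+\cdots+q_{d_I}$ be the Taylor expansion of $F_I$ at $y$ in a chart $z_a=1$. Then $q_2,\cdots,q_e$ restrict to a regular sequence on every linear subspace of codimension at most $3$ through $y$.
\item[(R3)] For $i\notin\Sigma$, the coefficient of $x_i^2$ in $F$ does not divide the coefficient of $x_i$.
\end{enumerate}
\end{defn}

\begin{lem}\label{lem:codim}
The forms that are not regular lie in a closed cone of codimension greater than $\frac n3$ in $\cF_{k,\Sigma}$.
\end{lem}

\begin{proof}
We count parameters for each condition and each $I$. All the loci that occur are invariant under scaling.

(R1) Write $F_I=f(z)+\sum_{j\notin I}x_j^2f_j(z)+\cdots$, where the dots stand for the terms with other monomials in the $x_j$. The forms $f$ and $f_j$ are arbitrary and independent, and have degree at least $N-2k$. Let $y$ be a point with $z(y)\ne0$, and let $\sigma$ be the number of its nonzero $x$-coordinates. Such points depend on $m+\sigma$ parameters. Being singular at $y$ imposes at least $m+1+\sigma$ independent conditions on the $1$-jets of $f$ and the $f_j$ at the image of $y$ in $\bP^m$.

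Let $r=\lceil(N-2k)/2\rceil$. Forms of degree at least $2r-1$ have arbitrary $1$-jets at any $r$ distinct points. Hence having $r$ singular points with distinct images in $\bP^m$ is a condition of codimension at least $r\ge 3N/8$. If this does not happen and (R1) fails, then some fiber over $\bP^m$ contains infinitely many singular points. Two of them have different values of some $x_j^2$, so they impose $2(m+1)$ independent conditions on the $1$-jets of $f$ and $f_j$. Such pairs depend on at most $m+2k$ parameters, which gives codimension at least $m+2-2k>3N/8$.

(R2) Let $\bA^m$ be the subspace through $y$ on which the $x_j$ are constant. Every subspace as in (R2) contains a subspace $\Pi\ni y$ of codimension $3$ in $\bA^m$, and it is enough to check regularity on $\Pi$. As $f$ varies, the forms $q_i|_\Pi$ are arbitrary and independent. If regularity first fails at $q_i$, then $q_i$ vanishes on a component of $(q_2=\cdots=q_{i-1}=0)\subseteq\bP(\Pi)$, which has dimension $m-2-i$. By \eqref{eq:conditions} and $2\le i\le m-4$, the number of conditions is at least
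\[\binom{m-2}{i}\ge\binom{m-2}{2}\ge\frac12\Big(\frac{7N}{8}-3\Big)^2\ge5N.\]
The pair $(y,\Pi)$ depends on at most $N+3m\le4N$ parameters, so the codimension is at least $N$.

(R3) The coefficient of $x_i$ varies independently of that of $x_i^2$, in a space containing all forms of degree $N-1$ in $z$. This space has dimension greater than $2N$, and the multiples of a given form of degree $N-2$ in it depend on at most $N$ parameters. So the codimension is again at least $N$.
\end{proof}

For the rest of the section $F$ is regular. By (R1) we have $\dim\Sing(X_I)\le k$, whereas $\dim X_I\ge7k+20$. Thus $X_I$ is normal and factorial, and
\begin{equation}\label{eq:index}
\Cl(X_I)=\bZ H,\qquad -K_{X_I}\sim(|I|+1)H.
\end{equation}
Passing to a hyperplane section of a hypersurface raises the dimension of the singular locus by at most one, because only one partial derivative is lost. Hence every linear section of $X_I$ of codimension $2$ is integral. Finally, a quadratic form of rank at most $6$ vanishes on a subspace of codimension $3$. So the form $q_2$ in (R2) has rank at least $7$, and the singular points of $X_I^\circ$ are double points of rank at least $7$.

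The proof of the next lemma follows Pukhlikov's argument in \cite{Puk05}.

\begin{lem}\label{lem:lc}
Let $I\ne\emptyset$ and let $D\sim_\bQ cH$ be an effective divisor on $X_I$ with $c\le1$. Then $(X_I,D)$ is lc along $X_I^\circ$.
\end{lem}

\begin{proof}
Write $V=X_I$ and $d=d_I$. After enlarging $D$ we may assume that $c=1$. By (R1), \eqref{eq:index} and Lemma \ref{lem:connected}, it suffices to treat smooth points. So suppose that $(V,D)$ is not lc at a smooth point $y\in X_I^\circ$, and let $\nu=\mult_yD>1$. Let $\tV\to V$ be the blowup of $y$, with exceptional projective space $G$ and strict transform $\tD$. We claim that there is a hyperplane $B\subseteq G$ with
\begin{equation}\label{eq:B}
\nu+\mult_B\tD>2.
\end{equation}
This is clear if $\nu>2$, so let $\nu\le2$. By inversion of adjunction, the restriction of $(V,D)$ to a general surface section through $y$ is not lc at $y$. By Bertini's theorem, the non-lc locus of the crepant pullback $(\tV,\tD+(\nu-1)G)$ therefore meets a general line in $G$. So it contains a prime divisor $B$ of $G$. This gives $\mult_B\tD+\nu-1>1$, which is \eqref{eq:B}. Moreover $(\tV,\tD+G)$ is not lc at the generic point of $B$, so $B$ has coefficient greater than $1$ in $\tD|_G$. As $\tD|_G$ has degree $\nu\le2$, the divisor $B$ is a hyperplane. This proves the claim.

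Let $\Pi\subseteq(q_1=0)$ be the linear subspace of codimension $2$ in $\bP^{N-|I|}$ determined by $y$ and $B$. Let $V'$ be the section of $V$ by a general hyperplane containing $\Pi$. Then $V'$ is smooth at $y$ and its strict transform meets $G$ in $B$. By \eqref{eq:B} the cycle $D|_{V'}$, which has degree $d$, has multiplicity greater than $2$ at $y$. Hence one of its components $Z$ satisfies $\mult_yZ>\frac2d\deg Z$.

The section $V\cap\Pi$ is integral of degree $d$ and has multiplicity $2$ at $y$. So $Z\neq V\cap\Pi$, which means that $q_1$ does not vanish on $Z$. Since $q_1|_V\in\fm_y^2$, the cycle $Z'=Z\cdot(q_1=0)$ satisfies $\mult_yZ'>\frac4d\deg Z'$. It lies on the hypersurface $V\cap\Pi\subseteq\Pi$ and has codimension $2$ in $\Pi$. By (R2), Lemma \ref{lem:hypertangent} applies to this hypersurface with $\delta=1$, and gives
\[\mult_yZ'\le\frac3e\deg Z'\le\frac4N\deg Z'\le\frac4d\deg Z',\]
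a contradiction.
\end{proof}

We now construct the model on which we study $X\setminus X^\circ$. Projection to the $z$-coordinates identifies $\bP^N\setminus(z_0=\cdots=z_m=0)$ with the total space of $\cO_{\bP^m}(1)^{\oplus k}$. Completing each summand to a $\bP^1$-bundle, we obtain a $(\bP^1)^k$-bundle $P\to\bP^m$. We write $(x_i:u_i)$ for the homogeneous coordinates on the $i$-th factor, the old coordinate being $x_i/u_i$. Let $U_i=(u_i=0)$, and let $L$ be the pullback of the hyperplane class of $\bP^m$. The divisor $(x_i=0)\sim L+U_i$ is disjoint from $U_i$, and we find
\[U_i|_{U_i}\sim-L,\qquad -K_P\sim(N+1)L+2\sum U_i.\]
Define
\[Y=\big(u_1^2\cdots u_k^2\,F(x_1/u_1,\cdots,x_k/u_k,z)=0\big)\subseteq P.\]
Then $Y\sim NL+2\sum U_i$, and so $K_Y\sim-L$. Put
\[E_i=Y\cap U_i,\qquad E_I=Y\cap\bigcap_{i\in I}U_i,\qquad E_I^\circ=E_I\setminus\bigcup_{j\notin I}U_j.\]
Thus $E_\emptyset=Y$. The scheme $E_I$ is obtained from $F_I$ just as $Y$ is obtained from $F$, and $E_I^\circ\cong X_I^\circ$. We keep the symbols $L$ and $E_j$ for their restrictions to $E_I$.

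The scheme $E_I$ is the union of the $E_J^\circ$ with $J\supseteq I$, and at a point of $E_J^\circ$ its local equation restricts to that of $X_J^\circ$. So $E_I$ is a hypersurface in a smooth variety whose only singularities are finitely many double points of rank at least $7$. It is irreducible, since $E_I^\circ$ is dense in it. By \eqref{eq:index}, its class group is generated by the Cartier divisors $L$ and $E_j$ ($j\notin I$). If an effective divisor on $E_I$ has class $cL+\sum b_jE_j$, then it induces an effective divisor of class $cH$ on $X_I$, and in particular $c\ge0$.

Note also that $Y$ is terminal. Indeed, $n-2$ general hypersurface sections through a singular point cut out a surface singularity of type $A_1$. By inversion of adjunction, all discrepancies over that point are at least $n-3$.

\begin{lem}\label{lem:discrepancy}
Let $M\sim_\bQ H$ be a movable boundary on $X$, and let $M_Y\sim_\bQ L+\sum b_iE_i$ be its strict transform on $Y$. Then for every prime divisor $v$ over $X$,
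\begin{equation}\label{eq:discrepancy}
a(v;X,M)=a(v;Y,M_Y)+\sum_{i=1}^k b_i\,v(E_i).
\end{equation}
Moreover, $X$ is a factorial terminal Fano variety of Picard number one.
\end{lem}

\begin{proof}
Replace the linear system by a general member. The divisors $K_X+M$ and $K_Y+M_Y-\sum b_iE_i$ are both $\bQ$-linearly trivial, and they agree on $X^\circ$, whose complement in $X$ has codimension at least $2$. So the difference of their pullbacks to a common resolution is numerically trivial and exceptional over $X$. It vanishes by the negativity lemma, and \eqref{eq:discrepancy} follows.

In view of \eqref{eq:index}, it remains to prove that $X$ is terminal. Since $Y$ is terminal, we only need to consider those $v$ whose center on $Y$ lies in some $E_i$. Take $M=|H|$. Then $M_Y$ is spanned by the sections $z_a\prod_ju_j$ and $x_l\prod_{j\ne l}u_j$, so all $b_j$ are equal to $1$. As $x_i$ has no zero on $E_i$, we have $v(M_Y)\le\sum_{j\neq i}v(E_j)$. Now \eqref{eq:discrepancy} gives $a(v;X)\ge a(v;Y)+v(E_i)>0$.
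\end{proof}

From here to the end of the section we assume that $\Sigma=[k]$. For $j\notin I$, the equation of $E_I$ then has the form $x_j^2A+u_j^2B=0$, where $A$ and $B$ do not involve $x_j$ and $u_j$. Let
\[\Gamma_{I,j}=(A=B=0)\subseteq E_I.\]
This is a Cartier divisor, defined by $A$ where $u_j\ne0$ and by $B$ where $x_j\ne0$. It is nonempty, because $A$ and $B$ become forms of positive degree on $\bP^m$ when the remaining $x_l$ are set to zero. The divisor of $A$ on $E_I$ is $\Gamma_{I,j}+2E_j$, so
\begin{equation}\label{eq:Gamma}
\Gamma_{I,j}\sim(d_I-2)L-2E_j+2\sum_{l\notin I\cup\{j\}}E_l.
\end{equation}
Every component of $\Gamma_{I,j}$ is a union of fibers $C$ of the projection that forgets $(x_j:u_j)$. These satisfy $E_j\cdot C=1$ and $L\cdot C=E_l\cdot C=0$ for $l\neq j$. Intersecting with a general such fiber, we obtain the following.
\begin{equation}\label{eq:nonnegative}
\parbox{0.85\textwidth}{If an effective divisor of class $cL+\sum_{l\notin I} b_lE_l$ on $E_I$ does not contain some component of $\Gamma_{I,j}$, then $b_j\ge0$.}
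\end{equation}

The divisors $\Gamma_{I,j}$ themselves have to be treated separately.

\begin{lem}\label{lem:Gamma}
Let $\emptyset\ne I\subsetneq J\subseteq[k]$ and $j\in J\setminus I$. Then $(E_I,\frac{1}{d_I-4}\Gamma_{I,j})$ is lc along $E_J^\circ$.
\end{lem}

\begin{proof}
Write $F_{J\setminus\{j\}}=x_j^2F_J+B'$. The restriction of $\Gamma_{I,j}$ to $E_J^\circ\cong X_J^\circ$ is defined by $B'$. We claim that $B'|_{X_J}$ vanishes to order at most $2$ at every smooth point $y\in X_J^\circ$. If not, then in an affine chart $B'\equiv-\varphi F_J$ modulo $\fm_y^3$ for some polynomial $\varphi$. Let $y'$ be the point obtained from $y$ by adding the coordinate $x_j=\sqrt{\varphi(y)}$. Then
\[F_{J\setminus\{j\}}\equiv(x_j^2-\varphi)F_J \mod \fm_{y'}^3,\]
and both factors vanish at $y'$. So $y'\in X^\circ_{J\setminus\{j\}}$, and the quadratic part of the equation at $y'$ has rank at most $2$. This contradicts (R2) and proves the claim.

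It follows that $D=\frac1{d_I-4}(B'=0)$ is a divisor on $X_J$ with multiplicity at most $1$ at the smooth points of $X_J^\circ$, so $(X_J,D)$ is lc at these points. Since $\deg B'=d_J+2\le d_I$, we have $D\sim_\bQ cH$ with $c\le2\le|J|$. By \eqref{eq:index} and Lemma \ref{lem:connected}, the pair $(X_J,D)$ is lc along all of $X_J^\circ$. We conclude by applying inversion of adjunction $|J\setminus I|$ times.
\end{proof}

We come to the main step.

\begin{lem}\label{lem:induction}
Let $\emptyset\neq I\subseteq J\subseteq[k]$. Let $D\sim_\bQ cL+\sum_{l\notin I}b_lE_l$ be an effective divisor on $E_I$ such that
\begin{equation}\label{eq:hypothesis}
c\le1\qquad\text{and}\qquad c+b_l\le1\ \text{ for all } l\in J\setminus I.
\end{equation}
Then $(E_I,D)$ is lc along $E_J^\circ$.
\end{lem}

\begin{proof}
We use induction on $|J\setminus I|$. The case $I=J$ is Lemma \ref{lem:lc}. Otherwise pick $j\in J\setminus I$, and put $I'=I\cup\{j\}$, $\Gamma=\Gamma_{I,j}$ and $d=d_I$. Let $\lambda\ge0$ be the largest number for which $D'=D-\lambda\Gamma$ is effective. By \eqref{eq:Gamma} we have $D'\sim_\bQ c'L+\sum b'_lE_l$, where
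\[c'=c-\lambda(d-2)\ge0,\qquad b_j'=b_j+2\lambda,\qquad b_l'=b_l-2\lambda\quad(l\ne j).\]
Set $\theta=1-\lambda(d-4)$. Then \eqref{eq:hypothesis} gives
\begin{equation}\label{eq:theta}
c'+2\lambda\le\theta\qquad\text{and}\qquad c'+b_l'\le\theta\ \text{ for all }l\in J\setminus I.
\end{equation}
In particular $0<\theta\le1$.

Write $D'=\gamma E_j+D''$, where $D''$ is effective and does not contain the prime divisor $E_j|_{E_I}=E_{I'}$. By the choice of $\lambda$, some component of $\Gamma$ is not contained in $D''$. Hence \eqref{eq:nonnegative} and \eqref{eq:theta} give $\gamma\le b_j'\le\theta$. Since $E_j|_{E_{I'}}\sim-L$, we have
\[D''|_{E_{I'}}\sim_\bQ\big(c'-(b_j'-\gamma)\big)L+\sum_{l\notin I'}b'_lE_l,\]
and the coefficient of $L$ is at most $c'$. By \eqref{eq:theta}, the divisor $\frac1\theta D''|_{E_{I'}}$ satisfies \eqref{eq:hypothesis} for $I'\subseteq J$. The induction hypothesis and inversion of adjunction show that $(E_I,E_j+\frac1\theta D'')$ is lc along $E_J^\circ$. As $\gamma\le\theta$, so is $(E_I,\frac1\theta D')$. Finally,
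\[D=\theta\cdot\frac1\theta D'+(1-\theta)\cdot\frac1{d-4}\Gamma.\]
Log canonicity is preserved by convex combinations, so Lemma \ref{lem:Gamma} completes the proof.
\end{proof}

\begin{prop}\label{prop:superrigid}
If $F\in\cF_{k,[k]}$ is regular, then $X$ is birationally superrigid.
\end{prop}

\begin{proof}
By Lemma \ref{lem:discrepancy} and Theorem \ref{thm:known}(1), it suffices to show that $(X,M)$ is canonical for every movable boundary $M\sim_\bQ H$.

We first exclude non-canonical centers $W$ that meet $X^\circ$. If $W$ has codimension $2$, then $\dim W\ge k+2$, so $W$ contains a complete curve disjoint from $\Sing(X)$. This is ruled out by Lemma \ref{lem:curve} and Theorem \ref{thm:known}(2). At a smooth point $y\in X^\circ$, the sequence $q_1,\cdots,q_e$ is regular by (R2). Lemma \ref{lem:hypertangent} with $\delta=0$ gives $\mult_yM^2\le3N/e\le4$. By Theorem \ref{thm:known}(2), the center $W$ must therefore be one of the finitely many singular points $y$ of $X^\circ$. There Lemma \ref{lem:hypertangent} applies with $\delta=1$ and gives $\mult_yM^2\le4N/e<8$, contradicting Theorem \ref{thm:known}(3).

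It remains to consider a divisor $v$ whose center on $Y$ lies in $\bigcup E_i$. A general point of this center belongs to $E_J^\circ$ for some $J\ne\emptyset$. Write $M_Y\sim_\bQ L+\sum b_lE_l$. Since $M_Y$ is movable, \eqref{eq:nonnegative} with $I=\emptyset$ shows that all $b_l\ge0$. Choose $i\in J$ with $b_i=\max_{l\in J}b_l$. Then
\[M_Y|_{E_i}\sim_\bQ(1-b_i)L+\sum_{l\ne i}b_lE_l\]
satisfies \eqref{eq:hypothesis} for $I=\{i\}$. By Lemma \ref{lem:induction} and inversion of adjunction, $(Y,E_i+M_Y)$ is lc along $E_J^\circ$. Hence $a(v;Y,M_Y)\ge v(E_i)-1\ge0$, and $a(v;X,M)\ge0$ by \eqref{eq:discrepancy}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:even}]
Combine Lemma \ref{lem:codim} and Proposition \ref{prop:superrigid}.
\end{proof}

\section{Arbitrary constructible sets}\label{sec:constructible}

In this section we assemble the hypersurfaces of \S\ref{sec:even} into a family with prescribed superrigid locus.

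\begin{proof}[Proof of Theorem \ref{thm:constructible}]
Write $T\setminus S=\bigcup_{i=1}^k(Z_i\setminus Z_i')$ with closed subsets $Z_i'\subseteq Z_i\subseteq T$. For $t\in T$ put
\[K(t)=\{i\,|\,t\in Z_i\},\qquad\Sigma(t)=\{i\,|\,t\in Z_i'\}\subseteq K(t).\]
Then $t\in S$ if and only if $\Sigma(t)=K(t)$. Let $x_1,\cdots,x_k$ be $k$ of the coordinates of $\bP^{n+1}$. Let $\cF(t)$ be the space of forms of degree $n+1$ that have degree at most $2$ in $x_i$ for $i\in K(t)$ and are even in $x_i$ for $i\in\Sigma(t)$. If we count the $x_i$ with $i\notin K(t)$ among the $z$-variables, then $\cF(t)$ is one of the spaces of \S\ref{sec:even}, with $|K(t)|\le k$ in place of $k$. By Lemma \ref{lem:codim}, its non-regular forms lie in a closed cone of codimension greater than $\frac n3\ge\dim T$.

Each $\cF(t)$ is spanned by monomials. For a monomial $\mu$ of degree $n+1$, the set $T_\mu=\{t\,|\,\mu\notin\cF(t)\}$ is closed: it is the union of the $Z_i$ with $\deg_{x_i}\mu\ge3$ and the $Z_i'$ with $\deg_{x_i}\mu=1$. For a sufficiently ample line bundle $\cA$ on $T$, we can therefore choose finite dimensional subspaces $W_\mu\subseteq H^0(T,\cA)$ whose common zero locus is exactly $T_\mu$. Let $W=\bigoplus_\mu W_\mu$, and for $w=(w_\mu)\in W$ let $F_w=\sum_\mu w_\mu\,\mu$. For every $t\in T$, after trivializing $\cA$ at $t$, the evaluation $w\mapsto F_w(t)$ is a linear surjection $W\to\cF(t)$.

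Divide $T$ into the finitely many locally closed strata on which $K(t)$ and $\Sigma(t)$ are constant. Over each stratum, the pairs $(t,w)$ for which $F_w(t)$ lies in the above cone form a closed set. Its fibers over $T$ have codimension greater than $\dim T$ in $W$, so it does not dominate $W$. Hence for general $w$, the form $F_w(t)\in\cF(t)$ is regular for \emph{every} $t\in T$.

Let $\cX=(F_w=0)\subseteq\bP^{n+1}\times T$. No $F_w(t)$ is zero, so $\cX$ is flat over $T$. Its fibers are factorial terminal Fano varieties of Picard number one by Lemma \ref{lem:discrepancy}. If $t\in S$, then $\cX_t$ is birationally superrigid by Proposition \ref{prop:superrigid}. If $t\notin S$, choose $i\in K(t)\setminus\Sigma(t)$. By (R1) and (R3), Lemma \ref{lem:involution} applies with $x=x_i$, so $\cX_t$ is not birationally superrigid.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:pieces}]
Take a flag of linear subspaces $\emptyset=\bA^{-1}\subseteq\bA^0\subseteq\cdots\subseteq\bA^{2k}=T$, and let $S=\bigcup_{i=0}^k(\bA^{2i}\setminus\bA^{2i-1})$. Its complement is a union of $k$ locally closed sets. By Theorem \ref{thm:constructible}, the set $S$ is the preimage of the superrigid locus under a morphism $T\to|\cO_{\bP^{n+1}}(n+1)|$. So it suffices to show that $S$ is not a union of $k$ locally closed sets. If it were, one of them would contain dense open subsets of both $\bA^{2i}$ and $\bA^{2j}$ for some $i<j$. Being open in its closure, it would also contain a dense open subset of $\bA^{2i+1}$, and $S$ contains no such subset.
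\end{proof}

We end with two questions that our method does not settle. The non-superrigid fibers above are singular, as they must be for hypersurfaces of index one by \cite{dF13}.

\begin{que}
Is the superrigid locus of a family of smooth Fano varieties always locally closed?
\end{que}

Moreover, we destroy superrigidity by birational self-maps, which are no obstruction to birational rigidity. The links in \cite{CG} may be a suitable replacement.

\begin{que}
Is every constructible set the locus of birationally rigid fibers in some family of Fano varieties?
\end{que}

\begin{thebibliography}{Puk02b}

\bibitem[Che01]{Che01} I. Cheltsov, \emph{Log canonical thresholds on hypersurfaces}, Sb. Math. \textbf{192} (2001).

\bibitem[Che05]{Che05} I. Cheltsov, \emph{Birationally rigid Fano varieties}, Russian Math. Surveys \textbf{60} (2005).

\bibitem[Che06]{Che06} I. Cheltsov, \emph{Nonrational nodal quartic threefolds}, Pacific J. Math. \textbf{226} (2006).

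\bibitem[CG17]{CG} I. Cheltsov and M. Grinenko, \emph{Birational rigidity is not an open property}, Bull. Korean Math. Soc. \textbf{54} (2017).

\bibitem[CP17]{CP} I. Cheltsov and J. Park, \emph{Birationally rigid Fano threefold hypersurfaces}, Mem. Amer. Math. Soc. \textbf{246} (2017).

\bibitem[CSZ23]{CSZ} I. Cheltsov, A. Sarikyan and Z. Zhuang, \emph{Birational rigidity and alpha invariants of Fano varieties}, arXiv:2304.11333.

\bibitem[dF13]{dF13} T. de Fernex, \emph{Birationally rigid hypersurfaces}, Invent. Math. \textbf{192} (2013); erratum, \textbf{203} (2016).

\bibitem[dF21]{dF22} T. de Fernex, \emph{Birational rigidity and K-stability of Fano hypersurfaces with ordinary double points}, arXiv:2111.09911.

\bibitem[Gro68]{SGA} A. Grothendieck, \emph{Cohomologie locale des faisceaux coh\'erents et th\'eor\`emes de Lefschetz locaux et globaux (SGA 2)}, North-Holland, 1968.

\bibitem[Kaw07]{Kaw} M. Kawakita, \emph{Inversion of adjunction on log canonicity}, Invent. Math. \textbf{167} (2007).

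\bibitem[Kol97]{Kol} J. Koll\'ar, \emph{Singularities of pairs}, in: Algebraic geometry, Santa Cruz 1995, Proc. Sympos. Pure Math. \textbf{62}, Amer. Math. Soc., 1997.

\bibitem[Mel04]{Mel} M. Mella, \emph{Birational geometry of quartic 3-folds II: the importance of being $\bQ$-factorial}, Math. Ann. \textbf{330} (2004).

\bibitem[Puk98]{Puk98} A. V. Pukhlikov, \emph{Birational automorphisms of Fano hypersurfaces}, Invent. Math. \textbf{134} (1998).

\bibitem[Puk02a]{Puk02a} A. V. Pukhlikov, \emph{Birationally rigid Fano hypersurfaces}, Izv. Math. \textbf{66} (2002).

\bibitem[Puk02b]{Puk02b} A. V. Pukhlikov, \emph{Birationally rigid Fano hypersurfaces with isolated singularities}, Sb. Math. \textbf{193} (2002).

\bibitem[Puk05]{Puk05} A. V. Pukhlikov, \emph{Birational geometry of Fano direct products}, Izv. Math. \textbf{69} (2005).

\bibitem[Puk13]{Puk13} A. V. Pukhlikov, \emph{Birationally rigid varieties}, Math. Surveys Monogr. \textbf{190}, Amer. Math. Soc., 2013.

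\bibitem[Puk17]{Puk17} A. V. Pukhlikov, \emph{The $4n^2$-inequality for complete intersection singularities}, Arnold Math. J. \textbf{3} (2017).

\bibitem[SC11]{SC} V. V. Shokurov and S. R. Choi, \emph{Geography of log models: theory and applications}, Cent. Eur. J. Math. \textbf{9} (2011).

\bibitem[Shr08]{Shr} C. Shramov, \emph{Birational automorphisms of nodal quartic threefolds}, arXiv:0803.4348.

\bibitem[Zhu19]{Zhu} Z. Zhuang, \emph{Birational superrigidity is not a locally closed property}, arXiv:1901.00078.

\end{thebibliography}

\end{document}
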